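\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defn}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}
\newtheorem{ques}[theo]{Question}
\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}\vspace{.2cm}}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\CS}{\mathrm{CovSpec}}
\newcommand{\sech}{\mathrm{sech}}

\begin{document}

\title{The covering spectrum and the Laplace spectrum of a punctured manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sormani and Wei proved that a class of Laplace isospectral, negatively curved closed manifolds has only finitely many covering spectra. They conjectured that a diameter bound can replace the curvature hypothesis. We show that both statements fail once a single point is removed. Every compact set of metrics on a closed manifold of dimension at least two becomes isospectral after a change in an arbitrarily small ball. The new metrics are smooth away from one point and Gromov-Hausdorff close to the old ones. Every compact family of negatively curved metrics with a cusp becomes isospectral, with discrete spectrum, after a change arbitrarily far out in the cusp. Here the new metrics are smooth, complete, negatively curved and of finite volume. In both settings one Laplace spectrum occurs with a continuum of covering spectra. The conjecture for smooth closed manifolds remains open.
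\end{abstract}

\section{Introduction}

A basic problem in spectral geometry is to decide how large a class of Riemannian manifolds can be when all its members have the same Laplace spectrum. For closed manifolds the known theorems say that such a class is small. It contains only finitely many hyperbolic surfaces \cite{McK}, and the surfaces in it form a compact set \cite{OPS}. A negatively curved closed manifold has no nontrivial isospectral deformations \cite{GuKa, CrSh}. There are finiteness theorems under curvature bounds \cite{BPP}, and there is recent work on local rigidity in negative curvature \cite{DDMO} and on short closed geodesics of isospectral three-manifolds \cite{LWZ}. Infinite isospectral families do exist, beginning with those of Gordon and Wilson \cite{GoWi}, but they are built from Lie group actions.

The covering spectrum was introduced by Sormani and Wei \cite{SoWei}. It records the scales at which the $\delta$-covers of a length space change. De Smit, Gornet and Sutton showed that the Laplace spectrum does not determine it, first in dimensions three and higher \cite{DGS1} and then for surfaces \cite{DGS2}. Their examples come from Sunada's method, which gives finite families. Sormani and Wei proved that an isospectral class of negatively curved closed manifolds has only finitely many covering spectra \cite[Prop.~10.1]{SoWei}. They conjectured the same for every isospectral class of bounded diameter \cite[Conj.~10.2]{SoWei}.

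In this paper we show that one puncture turns this rigidity into flexibility. Let $\K$ be any compact set of metrics on a closed manifold of dimension $n\ge2$. We change each member of $\K$ inside an arbitrarily small ball so that all the resulting spaces have exactly the same Laplace spectrum [Thm~\ref{singular}]. These spaces are compact length spaces, homeomorphic to the manifold, smooth away from one point, and Gromov-Hausdorff close to the original metrics. The singular point has zero capacity, so no boundary condition is chosen there. Thus isospectral sets of smooth surfaces are compact, while every compact set is close to an isospectral one if a single singular point is allowed.

It follows that on every closed manifold which is not simply connected there is an isospectral class of such spaces with bounded diameter and a continuum of covering spectra [Cor~\ref{continuum}]. Moreover one sequence serves as the Laplace spectrum for all closed manifolds of all dimensions $n\geq 2$ at once [Cor~\ref{universal}].

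The same phenomenon occurs without singularities. Every compact family of negatively curved metrics with a cusp can be changed, arbitrarily far out in the cusp, into a family of smooth, complete, negatively curved metrics of finite volume with a common discrete Laplace spectrum [Thm~\ref{negative}]. The change does not affect the covering spectra. This applies to any compact subset of the Teichm\"uller space of a once punctured surface [Cor~\ref{teich}]. We know of no earlier infinite isospectral family of complete surfaces with discrete spectrum.

We do not settle the conjecture of Sormani and Wei for smooth closed manifolds. Our common spectrum is produced by the construction, and we have no upper bound on its counting function. On a smooth closed manifold Weyl's law imposes such a bound.

The closest earlier results prescribe a finite part of the spectrum. Colin de Verdi\`ere did this on closed manifolds of dimension at least three \cite{CdV2}, and Lohkamp added control of the volume and other invariants \cite{Lo}. We borrow from \cite{CdV2} the idea of keeping the eigenvalues stably under control while the geometry degenerates. Hempel, Seco and Simon used infinitely many small attachments to prescribe the essential Neumann spectrum of a domain \cite{HSS}. Our removal of multiple eigenvalues and cusp forms is a constrained version of arguments in \cite{Uh, CdV1}. We add eigenvalues by the classical Darboux transformation (see \cite{DeTr}). That curvature tending to $-\infty$ can make the spectrum discrete goes back to Donnelly and Li \cite{DoLi}.

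The new step matches the entire spectrum over an entire compact family, one window $(E,E')$ at a time. Each metric has finitely many eigenvalues in the window, and we can move them independently by a small amount. By compactness this amount is uniform. So we can move all of them, for every metric in the family, onto one fine finite grid. Then we insert the unoccupied grid points as new eigenvalues far out in the cusp.

Section~\ref{background} recalls the two spectra and introduces cusp metrics. In Section~\ref{moving} we show how to move finitely many eigenvalues independently. In Section~\ref{changing} we change the rate of a cusp, add an eigenvalue, and shorten the cusp, each time without moving the low eigenvalues. Section~\ref{families} contains the main construction [Thm~\ref{main}]. We apply it to compact spaces in Section~\ref{sectsing} and to negative curvature in Section~\ref{sectneg}.

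\section{Background}\label{background}

All manifolds are connected and have no boundary. Apart from the cross sections of ends, they have dimension $n\ge2$.

\begin{defn}{\em
Let $X$ be a complete length space homeomorphic to a manifold. For $\alpha\in\pi_1(X)$ let $m(\alpha)$ be the infimum of the lengths of the loops freely homotopic to $\alpha$. Let $\pi_1(X,\delta)$ be the subgroup generated by all $\alpha$ with $m(\alpha)<2\delta$. The {\em covering spectrum} $\CS(X)$ is the set of $\delta>0$ such that $\pi_1(X,\delta)\ne\pi_1(X,\delta')$ for all $\delta'>\delta$.}
\end{defn}

By \cite[Lemma 5.8]{SoWei}, $\pi_1(X,\delta)$ is the group of the $\delta$-cover, so this agrees with the original definition. If $X$ is compact, then $\CS(X)$ is finite \cite[Thm 3.4]{SoWei}, and it is empty only when $X$ is simply connected.

\begin{lem}\label{samecov}
Suppose two such length structures $X$ and $\hat X$ on one manifold satisfy $\min(m,L)=\min(\hat m,L)$ for some $L$ with $\pi_1(X,L/2)=\pi_1(X)$. Then $\CS(X)=\CS(\hat X)$.
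\end{lem}

\Pf The groups $\pi_1(X,\delta)$ and $\pi_1(\hat X,\delta)$ agree for $\delta\le L/2$. Both are the whole fundamental group for $\delta\ge L/2$. \qed

\begin{defn}{\em
On a Riemannian manifold, complete or not, let $Q(u)=\int|du|^2$ and let $\Delta\ge0$ be the Friedrichs extension of the Laplacian. Put
\begin{equation}\label{minmax}
\lambda_k=\inf_{V\subset C_c^\infty,\ \dim V=k+1}\ \ \max_{0\ne u\in V}\frac{Q(u)}{\|u\|^2},\qquad k=0,1,2,\dots
\end{equation}
If $\lambda_k\to\infty$, then $\Delta$ has discrete spectrum, and the $\lambda_k$ are its eigenvalues counted with multiplicity. We then call this sequence the {\em Laplace spectrum}.}
\end{defn}

All our Laplace spectra begin with $\lambda_0=0$. Then the constants lie in $H^1_0$, so the volume is finite and there are compactly supported functions $0\le\zeta_j\le1$ tending to $1$ in $H^1$. Multiplying bounded functions by $\zeta_j$ shows that $H^1=H^1_0$. Thus the Dirichlet and Neumann Laplacians coincide.

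\begin{defn}{\em
Let $M$ be the union of a compact part and an end $[0,\infty)\times F$, where $(F,g_F)$ is closed and connected. Let $t$ be the first coordinate on the end, extended by $0$ to the compact part. Put $\beta=2/(n-1)$. A metric is {\em warped} on a part of the end if it has the form
\[ g=dt^2+y(t)^{2\beta}g_F, \]
and there we write $r=-y'/y$. It is an {\em exact cusp of rate} $\kappa>0$ where $r\equiv\kappa$. A {\em cusp metric of rate} $\kappa$ is a smooth metric on $M$ which is an exact cusp of rate $\kappa$ for all large $t$.}
\end{defn}

If $F$ is flat, the sectional curvatures of a warped metric lie between
\begin{equation}\label{curv}
-\beta^2r^2\qquad\mbox{and}\qquad-\beta^2r^2+\beta r'.
\end{equation}
For example, a hyperbolic manifold of finite volume with one cusp carries a cusp metric of rate $1/\beta$.

Let $\bar u(t)$ be the average of $u$ over $\{t\}\times F$. If $u$ is supported where $g$ is warped and $v=\mathrm{vol}(F)^{1/2}y\bar u$, then
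\begin{equation}\label{split}
\|u\|^2=\int v^2dt+\|u-\bar u\|^2,\qquad Q(u)=\int\big(v'^2+(r^2-r')v^2\big)dt+Q(u-\bar u),
\end{equation}
\begin{equation}\label{perp}
Q(u-\bar u)\ge\lambda_1(F)\int y^{-2\beta}(u-\bar u)^2 .
\end{equation}

\begin{lem}\label{asymp}
The spectrum of a cusp metric of rate $\kappa$ is discrete in $[0,\kappa^2)$, and $0$ is a simple eigenvalue. If $\phi$ is an eigenfunction with eigenvalue $\lambda\in(0,\kappa^2)$, then for large $t$
\[ \bar\phi=ae^{\alpha t},\qquad\alpha=\kappa-\sqrt{\kappa^2-\lambda}, \]
and $e^{Ct}(\phi-\bar\phi)$ is in $H^1$ on the end for every $C$.
\end{lem}

\Pf By (\ref{split}) and (\ref{perp}), $Q(u)\ge\kappa^2\|u\|^2$ for $u$ supported far enough out. So the essential spectrum lies in $[\kappa^2,\infty)$. The volume is finite, so $0$ is a simple eigenvalue. The average solves $\bar\phi''-2\kappa\bar\phi'+\lambda\bar\phi=0$, and $e^{\alpha t}$ spans the square integrable solutions.

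The last claim is Agmon's estimate \cite{Ag}. Let $\psi=\phi-\bar\phi$ and $w=\zeta(t)e^{C\min(t,L)}$, where the cutoff $\zeta$ equals $1$ near infinity and is supported in the exact cusp where $\lambda_1(F)y^{-2\beta}\ge\lambda+2C^2+1$. Then $Q(w\psi)-\lambda\|w\psi\|^2=\int|dw|^2\psi^2$. With (\ref{perp}) this bounds $w\psi$ in $H^1$ independently of $L$. \qed

When $a=0$ we call $\phi$ a {\em cusp form}.

\begin{defn}{\em
A {\em $T$-modification} of a cusp metric $g$ is a cusp metric, of any rate, which equals $g$ on $\{t\le T\}$. A {\em compact family} is a set of cusp metrics of one rate which is a finite union of sets $\{g+h: h\in K\}$, where $K$ is a $C^\infty$ compact set of symmetric tensors supported in one compact subset of $M$.}
\end{defn}

A condition on cusp metrics is {\em open} if it survives all sufficiently $C^2$ small perturbations supported in any given compact set. We will use three open conditions on a region $\{t\ge T\}$:
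\begin{description}
\item[(Thin)] the metric induced on each slice $\{t\}\times F$ is less than $\epsilon^2g_F$;
\item[(Long)] $|dt|<2$;
\item[(Neg)] the sectional curvature is less than $-c$.
\end{description}

\section{Moving the eigenvalues}\label{moving}

Under a compactly supported perturbation $h$ of the metric, the form $Q$ and the $L^2$ inner product vary analytically on the fixed domain $H^1$. So the usual perturbation theory of isolated eigenvalues applies \cite[Ch.~VII]{Ka}. The derivative of $Q(u,v)-\lambda(u,v)$ in the direction $h$ is $\int\langle h,S_\lambda(u,v)\rangle$, where
\[ S_\lambda(u,v)=-\tfrac12(du\otimes dv+dv\otimes du)+\tfrac12\big(\langle du,dv\rangle-\lambda uv\big)g. \]
In particular a simple eigenvalue $\lambda$ with unit eigenfunction $\phi$ has derivative $\int\langle h,S_\lambda(\phi,\phi)\rangle$.

\begin{defn}{\em
A cusp metric of rate $\kappa$ is {\em regular up to} $E\in(0,\kappa^2)$ if $E$ is not an eigenvalue and no cusp form has its eigenvalue in $(0,E)$. We write $\Sigma_E(g)$ for the set of eigenvalues in $(0,E)$.}
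\end{defn}

An eigenspace of dimension at least two contains a cusp form. So the eigenvalues in $\Sigma_E(g)$ are simple, and regularity up to $E$ is an open condition.

\begin{lem}\label{indep}
Let $g$ be regular up to $E$, with eigenvalues $\lambda_1,\dots,\lambda_N$ in $(0,E)$ and unit eigenfunctions $\phi_j$. For every $T$ the tensors $S_j=S_{\lambda_j}(\phi_j,\phi_j)$ are linearly independent on $\{t>T\}$.

They remain independent if we add the tensor $S_\lambda(\phi,\chi)$, where $\phi$ is a cusp form with eigenvalue $\lambda\in(0,\kappa^2)$ and $\chi\neq0$ is a solution of $\Delta\chi=\lambda\chi$ with $e^{-Ct}\chi\in H^1$ for some $C$.
\end{lem}

\Pf Call a function or tensor negligible if its norm times $e^{Ct}$ is integrable on the end for every $C$. By Lemma~\ref{asymp}, $S_\lambda(\phi,\chi)$ is negligible, and
\[ S_j(\partial_t,\partial_t)=-\tfrac12a_j^2(\alpha_j^2+\lambda_j)e^{2\alpha_jt}+\mbox{negligible}. \]
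The $a_j$ are nonzero and the $\alpha_j$ are distinct. So no nontrivial combination of the $S_j$ is negligible.

It remains to see that $S_\lambda(\phi,\chi)$ does not vanish on $\{t>T\}$. If it did, the symmetric product of $d\phi$ and $d\chi$ would be a multiple of $g$ there. This product vanishes on some nonzero vector, since $n\ge2$, so it would be zero. Then at each point $d\phi=0$ or $d\chi=0$. Hence one of the two functions would be constant on an open set, and so zero there because $\lambda>0$. This contradicts unique continuation \cite{Ar}. \qed

Consequently there are tensors $h_1,\dots,h_N$, compactly supported in $\{t>T\}$, with $\int\langle h_i,S_j\rangle=\delta_{ij}$. We call them {\em controls} for $g$. If $g_\sigma=g+\sum\sigma_ih_i$, then
\begin{equation}\label{control}
\lambda_j(g_\sigma)=\lambda_j(g)+\sigma_j+O(|\sigma|^2),\qquad j=1,\dots,N.
\end{equation}

Next we extend the range of regularity without moving the eigenvalues already under control.

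\begin{prop}\label{generic}
Let $g$ have rate $\kappa$ and be regular up to $E$. Let $E<E'<\kappa^2$ and $T\ge0$. Then $g$ has a $T$-modification $g^\sharp$ of rate $\kappa$ which is regular up to some $E''>E'$ and has $\Sigma_E(g^\sharp)=\Sigma_E(g)$. It can be chosen to satisfy any finitely many open conditions that $g$ satisfies.
\end{prop}

\Pf Choose $E''\in(E',\kappa^2)$ which is not an eigenvalue of $g$. Consider the $T$-modifications of rate $\kappa$ which satisfy the given conditions, are regular up to $E$ with the same $\Sigma_E$, do not have $E''$ as an eigenvalue, and have as many eigenvalues in $(0,E'')$ as $g$, counting multiplicity. For each of them, add the number of distinct eigenvalues in $(0,E'')$ to the number of those which are simple and do not belong to a cusp form. Choose a metric which maximizes this sum, and rename it $g$. Neither summand decreases under a small compactly supported perturbation.

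Suppose $g$ has a unit cusp form $\phi$ with eigenvalue $\lambda\in(E,E'')$. If $\lambda$ is multiple, let $\chi$ be an eigenfunction for $\lambda$ orthogonal to $\phi$. If $\lambda$ is simple, define $\chi$ as follows. Let $\chi_1$ be a function of $t$, supported in the exact cusp, which equals $e^{(\kappa+\sqrt{\kappa^2-\lambda})t}$ for large $t$. Then $(\Delta-\lambda)\chi_1$ is a compactly supported function of $t$, so it is orthogonal to $\phi$. Hence there is $v\in H^1$, orthogonal to $\phi$, such that $\chi=\chi_1+v$ solves $\Delta\chi=\lambda\chi$. Note that $\chi\ne0$, since $\chi_1\notin L^2$, and that $\int\phi\chi=0$.

By Lemma~\ref{indep} there is $h$, compactly supported in $\{t>T\}$, with
\[ \int\langle h,S_j\rangle=0\quad(j=1,\dots,N),\qquad\int\langle h,S_\lambda(\phi,\chi)\rangle=1. \]
By (\ref{control}) and the implicit function theorem, there is an analytic curve $g_s=g+sh+\sum\sigma_i(s)h_i$ with $\sigma(s)=O(s^2)$ along which $\Sigma_E$ is constant. For small $s$ these metrics belong to the class considered above.

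If $\lambda$ is multiple, the form $\int\langle h,S_\lambda(\cdot,\cdot)\rangle$ on its eigenspace is not a multiple of the inner product. So $\lambda$ splits to first order, which contradicts maximality.

If $\lambda$ is simple, let $\phi_s$ and $\lambda_s$ continue $\phi$ and $\lambda$. By maximality $\phi_s$ is a cusp form for all small $s$. Its rapid decay lets us test the equation for $\phi_s$ against $\chi$, and the equation for $\chi$ against $\phi_s$. Subtracting the two identities gives
\[ s\int\langle h,S_\lambda(\phi,\chi)\rangle+o(s)=(\lambda_s-\lambda)\int\phi_s\chi\,d\mathrm{vol}_{g_s}. \]
Outside a fixed compact set $\chi_1$ contributes nothing to the last integral, because $\bar\phi_s=0$ there. So that integral tends to $\int\phi\chi=0$. Since $\lambda_s-\lambda=O(s)$, we get $s=o(s)$, which is absurd. Thus $g$ is regular up to $E''$. \qed

\section{Changing the cusp}\label{changing}

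The following proposition provides three operations on a cusp. The constant $\theta=\theta(n)>1$ in it is chosen in Example~\ref{soliton}.

\begin{prop}\label{operations}
Let $g$ have rate $\kappa$ and be regular up to $E$, and let $T\ge0$. Then $g$ has a $T$-modification which is regular up to $E$ and has any one of the following properties.
\begin{description}
\item[(a)] Its rate is a prescribed number $\kappa'>\sqrt E$, and $\Sigma_E$ is unchanged.
\item[(b)] Its rate is $\kappa$, and $\Sigma_E$ gains one prescribed point $\nu\in(0,E)\setminus\Sigma_E(g)$.
\item[(c)] The rate and $\Sigma_E$ are unchanged. A prescribed segment $[T,T']\times\{z\}$ has length less than a prescribed $\eta>0$, and a prescribed finite number of Dirichlet eigenvalues of $\{t<T'\}$ increase by less than $\eta$.
\end{description}
All three operations can be chosen to preserve (Thin), and (a) and (b) to preserve (Long). If $F$ is flat, then (a) can also be chosen to preserve (Neg) when $c\le\beta^2\min(\kappa,\kappa')^2/2$, and so can (b) when $c\le\beta^2\kappa^2/2$ and $\nu>\theta^{-2}\kappa^2$.
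\end{prop}

We first need a convergence lemma and an example. A {\em profile} is a smooth function $r$ on $\R$ which equals $\kappa$ near $-\infty$ and a constant $\kappa'>0$ near $+\infty$. Let
\[ H_r=-\frac{d^2}{dt^2}+r^2-r'\qquad\mbox{on }L^2(\R). \]
For large $\tau$, let $g[r,\tau]$ be the cusp metric obtained from $g$ by changing the warping function in the exact cusp so that $-y'/y=r(t-\tau)$.

\begin{lem}\label{converge}
Let $g_i\to g$ smoothly, with the $g_i-g$ supported in one compact set. Let $r_i\to r$ in $C^1$ be profiles which agree outside one bounded interval, and let $\tau_i\to\infty$. Suppose that $g$ is regular up to $E<\min(\kappa,\kappa')^2$, and that the eigenvalues of $\Delta_g\oplus H_r$ in $[0,E]$ are simple and less than $E$. Then for large $i$ the metric $G_i=g_i[r_i,\tau_i]$ is regular up to $E$. It has as many eigenvalues in $[0,E]$ as $\Delta_g\oplus H_r$, and they converge to those of $\Delta_g\oplus H_r$.
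\end{lem}

\Pf Choose functions $\zeta_0,\zeta_1$ of $t$ with $\zeta_0^2+\zeta_1^2=1$ and derivatives $O(1/\tau_i)$, such that $\zeta_1=0$ for $t\le\tau_i/3$ and $\zeta_0=0$ for $t\ge2\tau_i/3$. For $u\in H^1(M,G_i)$ we have
\[ Q(u)=Q(\zeta_0u)+Q(\zeta_1u)+o(1)\|u\|^2. \]
Regard $\zeta_0u$ as a function on $(M,g_i)$. Split $\zeta_1u$ as in (\ref{split}), and translate its part $v$ by $\tau_i$. Since $y\to0$ uniformly on $\{t\ge\tau_i/3\}$, (\ref{perp}) shows that the remaining part has Rayleigh quotient at least $E+1$. We obtain an $L^2$ isometry $J_i$ into the space of
\[ A_i=\Delta_{g_i}\oplus H_{r_i}\oplus(E+1), \]
which increases Rayleigh quotients by at most $o(1)$. By the min-max principle this gives the lower bounds for the eigenvalues of $G_i$. The matching upper bounds come from compactly supported approximations to the eigenfunctions of $\Delta_g$ and $H_r$.

Let $\phi_0,\phi_1,\dots$ be the unit eigenfunctions of $G_i$ below $E$. The $J_i\phi_j$ are orthonormal, their Rayleigh quotients exceed the corresponding eigenvalues of $A_i$ by at most $o(1)$, and the limiting eigenvalues are simple. By induction on $j$, each $J_i\phi_j$ is within $o(1)$ of the $j$th eigenvector of $A_i$, up to sign.

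If that eigenvector belongs to $H_{r_i}$, then $\bar\phi_j$ is not identically zero near $\tau_i$. If it belongs to $\Delta_{g_i}$, then $\bar\phi_j$ is not identically zero on a fixed interval in the exact cusp beyond the supports of the $g_i-g$, because $g$ is regular. From that interval on, $G_i$ is warped, and $\bar\phi_j$ solves a linear ordinary differential equation. So $\phi_j$ is not a cusp form. \qed

\begin{ex}\label{soliton}{\em
For $0<s<\kappa$ let $y_s=e^{-\kappa t}(\kappa+s\tanh st)$. Then
\[ r_s=-\frac{y_s'}{y_s}=\kappa-\frac{s^2\sech^2st}{\kappa+s\tanh st},\qquad r_s^2-r_s'=\frac{y_s''}{y_s}=\kappa^2-2s^2\sech^2st. \]
This is the one-soliton potential. The spectrum of $H_{r_s}$ consists of $[\kappa^2,\infty)$ and the simple eigenvalue $\kappa^2-s^2$, whose eigenfunction is $\sech\,st$.

As $s/\kappa\to0$, we have $r_s/\kappa\to1$ and $r_s'/\kappa^2\to0$ uniformly. So there is $\theta=\theta(n)>1$ such that both expressions (\ref{curv}) for $r_s$ are at most $-\frac34\beta^2\kappa^2$ whenever $\kappa^2-s^2>\theta^{-2}\kappa^2$.

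Fix a compactly supported function $\zeta$ which equals $1$ near $0$. The profiles $r_{s,R}=\kappa+\zeta(t/R)(r_s-\kappa)$ converge to $r_s$ in $C^1(\R)$ as $R\to\infty$, locally uniformly in $s$.}
\end{ex}

\noindent{\bf Proof of Proposition~\ref{operations}:} Take controls for $g$ in $\{t>T\}$, and let $\sigma$ range over a cube $|\sigma|_\infty\le\rho$. Choose $\rho$ so small that every $g_\sigma$ is regular up to $E$ and satisfies the conditions to be preserved, and that the error in (\ref{control}) is at most $\rho/2$. We also require the closed intervals of radius $2\rho$ about the points of $\Sigma_E(g)$, and about $\nu$ in case (b), to be disjoint and to lie in $(0,E)$. We use Brouwer's theorem in the following form: a continuous map $\Phi$ on a cube $|\sigma|_\infty\le\rho$ with $|\Phi(\sigma)-\sigma|_\infty\le\rho$ has a zero.

(a) Take a monotone profile $r$ from $\kappa$ to $\kappa'$. Choose $|r'|$ so small that $\inf(r^2-r')>E$ and that both expressions (\ref{curv}) are less than $-\beta^2\min(\kappa,\kappa')^2/2$. Then $H_r$ has no spectrum in $[0,E]$. By Lemma~\ref{converge} and the compactness of the cube, for large $\tau$ every $g_\sigma[r,\tau]$ is regular up to $E$, with $N$ eigenvalues in $(0,E)$, each within $\rho/2$ of the corresponding eigenvalue of $g_\sigma$. Apply Brouwer's theorem to $\Phi_j(\sigma)=\lambda_j(g_\sigma[r,\tau])-\lambda_j(g)$.

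(b) Add a coordinate $\sigma_0\in[-\rho,\rho]$ and define $s$ by $\kappa^2-s^2=\nu+\sigma_0$. If $\nu>\theta^{-2}\kappa^2$, take $\rho$ so small that the same holds for $\nu-\rho$. Fix $R$ so large that each $H_{r_{s,R}}$ has exactly one eigenvalue in $[0,E]$, lying within $\rho/2$ of $\nu+\sigma_0$. For large $\tau$ the metrics $g_\sigma[r_{s,R},\tau]$ are regular up to $E$ by Lemma~\ref{converge}. They have $N+1$ eigenvalues in $(0,E)$, within $\rho$ of the numbers $\nu+\sigma_0$ and $\lambda_j(g)+\sigma_j$. Apply Brouwer's theorem in $N+1$ variables.

In both cases the new part of the metric is warped, so (Long) is preserved. Its slices are uniformly small when $\tau$ is large, so (Thin) is preserved. The statements about (Neg) follow from (\ref{curv}) and, for large $R$, from Example~\ref{soliton}.

(c) Fix a small $a\in(0,1)$. Let $u_i$ be smooth functions with $a\le u_i\le1$ and $u_i=a$ on $[T+1/i,T'-1/i]\times\{z\}$. Let $u_i=1$ outside a set $Z_i\subset\{T<t<T'\}$ whose volume tends to $0$. If $a$ is small and $i$ is large, the segment has length less than $\eta$ in every metric $u_i^2g_\sigma$. These metrics satisfy (Thin) because $u_i\le1$.

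The metrics $u_i^2g_\sigma$ are uniformly bi-Lipschitz to $g_\sigma$ and differ from it only on $Z_i$. The resolvent of $g_\sigma$ is bounded from $L^2$ to $H^2_{loc}$, and bounded subsets of $H^2_{loc}$ have uniformly small $H^1$ norm on $Z_i$. The energy estimate and Sobolev's inequality therefore show that the resolvents converge in norm, uniformly in $\sigma$. So the eigenvalues below $E$ and their eigenfunctions converge, and the metrics are regular up to $E$ for large $i$. We conclude as in (a). The Rayleigh quotients of fixed test functions in $\{t<T'\}$ also converge. This gives the bound on the Dirichlet eigenvalues when $\rho$ is small. \qed

\section{Isospectral families}\label{families}

\begin{theo}\label{main}
Let $\G$ be a compact family of cusp metrics on $M$, and let $T\ge0$. There is a sequence $0=\mu_0<\mu_1<\mu_2<\cdots\to\infty$ such that every $g\in\G$ agrees on $\{t\le T\}$ with a smooth metric $\hat g$ on $M$ whose Laplace spectrum is $\{\mu_k\}$. The metrics which $\hat g$ induces on the slices tend to zero as $t\to\infty$. In addition one may require either one of the following.
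\begin{description}
\item[(A)] The $\hat g$-diameter of $\{t\ge T'\}$ tends to $0$ as $T'\to\infty$. If all members of $\G$ satisfy (Thin) on $\{t\ge T\}$ with constant $\epsilon$, then $\{t\ge T\}$ has $\hat g$-diameter at most $2(1+\mathrm{diam}\,F)\epsilon$.
\item[(B)] The metric $\hat g$ is complete. If $F$ is flat and all members of $\G$ are exact cusps on $\{t\ge T\}$, then the sectional curvature of $\hat g$ is negative there and tends to $-\infty$.
\end{description}
\end{theo}

The proof needs two lemmas. The first keeps our families compact, and the second treats one window of the spectrum.

\begin{lem}\label{select}
Let $\G$ be a compact family. Suppose that every $g\in\G$ has a $T$-modification of rate $\kappa'$ which is regular up to $E$, has $\Sigma_E$ equal to a fixed set $\Sigma$, and satisfies finitely many given open conditions. Then there is a compact family of metrics with all these properties which contains a $T$-modification of every member of $\G$.
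\end{lem}

\Pf We may treat separately each of the finitely many pieces of $\G$, so assume that its members agree outside one compact set. Fix $g\in\G$, its modification $g'$, and controls $h_i$ for $g'$ in $\{t>T\}$. For $\gamma\in\G$ close to $g$ consider
\begin{equation}\label{nearby}
g'+(\gamma-g)+\sum\sigma_ih_i .
\end{equation}
This is a $T$-modification of $\gamma$, and it is a small compactly supported perturbation of $g'$. By (\ref{control}) and the implicit function theorem, there is a continuous choice $\sigma=\sigma(\gamma)$ with $\sigma(g)=0$ for which (\ref{nearby}) has $\Sigma_E=\Sigma$. The open conditions hold for $\gamma$ in a compact neighborhood of $g$. Finitely many such neighborhoods cover $\G$. \qed

\begin{lem}\label{window}
Let $\G$ be a compact family of rate $\kappa$ whose members are regular up to $E$ and have a common set $\Sigma_E=\Sigma$. Let $E<E'<\kappa^2$ and $T\ge0$. There is $\delta>0$ with the following property. If a finite set $\Sigma'\subset(E,E')$ comes within $\delta$ of every point of $[E,E']$, then every member of $\G$ has a $T$-modification of rate $\kappa$ which is regular up to $E'$ and has $\Sigma_{E'}=\Sigma\cup\Sigma'$.

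Given conditions (Thin) and (Long) which hold on $\G$ can be preserved. So can (Neg), if $F$ is flat, $c\le\beta^2\kappa^2/2$ and $E\ge\theta^{-2}\kappa^2$.
\end{lem}

\Pf Again we may assume that the members of $\G$ agree outside one compact set. Fix $g\in\G$ and take $g^\sharp$ from Proposition~\ref{generic}. Let $\lambda_1<\dots<\lambda_{N'}$ be its eigenvalues in $(0,E']$. The first $N$ of them form $\Sigma$.

Use (\ref{nearby}) with $g'=g^\sharp$. The implicit function theorem gives a neighborhood $O_g$ of $g$ in $\G$ and $\delta_g>0$ with the following property. For $\gamma\in O_g$ and any numbers $\nu_j$ with $|\nu_j-\lambda_j|\le\delta_g$, some metric (\ref{nearby}) has $\nu_1,\dots,\nu_{N'}$ as its first $N'$ positive eigenvalues. That metric is regular up to $E''$, satisfies the given conditions, and has the rest of its positive spectrum above $E'$. We also take $\delta_g$ less than half of each gap $\lambda_{j+1}-\lambda_j$.

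Cover $\G$ by finitely many $O_g$, and let $\delta$ be the least of the corresponding $\delta_g$. Given $\Sigma'$ and $\gamma\in O_g$, put $\nu_j=\lambda_j$ for $j\le N$. For $j>N$ choose $\nu_j\in\Sigma'$ within $\delta$ of $\lambda_j$. We obtain a $T$-modification of $\gamma$ which is regular up to $E'$ and has $\Sigma\subset\Sigma_{E'}\subset\Sigma\cup\Sigma'$. Now insert the missing points of $\Sigma'$ one at a time, using Proposition~\ref{operations}(b). \qed

\noindent{\bf Proof of Theorem~\ref{main}:} In case (B) we may increase $T$, so assume that all members of $\G$ are exact cusps on $\{t\ge T\}$. In both cases fix $\epsilon$ such that they satisfy (Thin) there. Let $\kappa$ be the rate of $\G$. By compactness there is $E_0>0$ with $\theta E_0\le\kappa^2$ such that no member of $\G$ has spectrum in $(0,E_0]$. Put
\[ E_m=\theta^mE_0,\qquad\kappa_m^2=E_{m+1},\qquad\epsilon_m=2^{-m}\epsilon,\qquad c_m=\beta^2\kappa_m^2/2 . \]
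Let $(C_m)$ denote the following conditions on a region $\{t\ge T_m\}$: (Thin) with constant $\epsilon_m$; in case (B) also (Long); and in case (B) with $F$ flat also (Neg) with constant $c_m$. Fix $z\in F$.

We construct compact families $\G_m$ of rate $\kappa_m$, numbers $T=T_0<T_1<\cdots\to\infty$, and finite sets $\Sigma^m$ with these properties.
\begin{enumerate}
\item Every member of $\G_m$ is regular up to $E_m$ with $\Sigma_{E_m}=\Sigma^m$. The set $\Sigma^{m+1}\setminus\Sigma^m$ is a nonempty subset of $(E_m,E_{m+1})$, and $\Sigma^m\subset\Sigma^{m+1}$.
\item Every member of $\G$ has a $T_0$-modification in $\G_0$. Every member of $\G_m$ has a $T_m$-modification in $\G_{m+1}$.
\item All members of $\G_m$ and of $\G_{m+1}$ satisfy $(C_m)$.
\item For $m\ge1$ and every member of $\G_m$, each eigenvalue below $E_m$ is within $1/m$ of the corresponding Dirichlet eigenvalue of $\{t<T_m\}$.
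\item In case (A), $[T_m,T_{m+1}]\times\{z\}$ has length less than $\epsilon_m$ for every member of $\G_{m+1}$.
\end{enumerate}

To start, let $\Sigma^0=\emptyset$ and change the rate to $\kappa_0$ by Proposition~\ref{operations}(a). Lemma~\ref{select} then gives $\G_0$.

Given $\G_m$ and $T_m$, make the following $T_m$-modifications, preserving $(C_m)$ and applying Lemma~\ref{select} after each one. First change the rate to $\kappa_{m+1}$ by Proposition~\ref{operations}(a). Then apply Lemma~\ref{window} to the window $(E_m,E_{m+1})$, which defines $\Sigma^{m+1}$. The hypothesis for (Neg) holds there because $E_m=\theta^{-2}\kappa_{m+1}^2$.

Next choose $T_{m+1}>T_m+1$ so large that the resulting family satisfies $(C_{m+1})$ and property 4, with strict inequality. This is possible because the family is compact, its members are exact cusps of rate $\kappa_{m+1}$ outside one compact set, and $C^\infty_c$ is dense in $H^1$. In case (B) this family is $\G_{m+1}$. In case (A), apply Proposition~\ref{operations}(c) on $[T_m,T_{m+1}]$ and Lemma~\ref{select} once more. This gives property 5 and keeps the others.

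Let $\mu_0=0$, and let $\mu_1<\mu_2<\cdots$ list $\bigcup\Sigma^m$. By property 1, $\mu_k\to\infty$. Given $g\in\G$, choose successive modifications $g_m\in\G_m$ as in property 2, and let $\hat g$ be the smooth metric which equals $g_m$ on $\{t\le T_m\}$ for every $m$.

Any finite dimensional subspace of $C^\infty_c(M)$ is supported in $\{t<T_m\}$ for all large $m$, and there $\hat g=g_m$. Since $\lambda_k(g_m)=\mu_k$ for large $m$, (\ref{minmax}) gives $\lambda_k(\hat g)\ge\mu_k$. Conversely, property 4 gives $\lambda_k(\hat g)\le\mu_k+1/m$ for all large $m$. So the Laplace spectrum of $\hat g$ is $\{\mu_k\}$.

On $\{T_m\le t\le T_{m+1}\}$ we have $\hat g=g_{m+1}$, which satisfies $(C_m)$. So the slices shrink to points. In case (B), (Long) gives completeness and (Neg) gives the curvature statement. In case (A), two points of $\{t\ge T_m\}$ can be joined by moving within their slices to the ray over $z$ and then along the ray. So this set has diameter at most $2\epsilon_m\,\mathrm{diam}\,F+\sum_{j\ge m}\epsilon_j=2(1+\mathrm{diam}\,F)\epsilon_m$. \qed

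Countably many families can be handled together after rescaling.

\begin{prop}\label{countable}
Let $\G^0,\G^1,\G^2,\dots$ be compact families of cusp metrics on manifolds of any dimensions $n_i\ge2$. There are constants $a_i\in(0,1]$ such that Theorem~\ref{main}, without its curvature statement, holds for all the rescaled families $a_i^2\G^i$ with one and the same sequence $\{\mu_k\}$. The choice between (A) and (B) may depend on $i$.
\end{prop}

\Pf Define $E_m$ and $\kappa_m$ from $\G^0$ as above, and let $a_0=1$. For $i\ge1$ choose $a_i$ so small that $a_i^2\G^i$ has rate greater than $\sqrt{E_i}$ and no spectrum in $(0,E_i]$. Rescale $t$ accordingly. This family enters the induction at stage $i$. At that moment we change its rate to $\kappa_i$ and insert all points of $\Sigma^i$, using Proposition~\ref{operations}(a), (b) and Lemma~\ref{select}. From then on it is treated like $\G^0$, with its own numbers $T_m$ and $\epsilon_m$. Only finitely many families are present at each stage, so in Lemma~\ref{window} we can use the least of their values of $\delta$. \qed

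\section{The covering spectrum and one singular point}\label{sectsing}

\begin{theo}\label{singular}
Let $M$ be a closed manifold of dimension $n\ge2$, and let $\K$ be a $C^\infty$ compact set of Riemannian metrics on $M$. Let $U$ be a neighborhood of a point $p$, and let $\epsilon>0$. There is a sequence $0=\mu_0<\mu_1<\cdots\to\infty$, and for each $g\in\K$ a smooth metric $\hat g$ on $M\setminus\{p\}$, such that:
\begin{enumerate}
\item the Laplace spectrum of $\hat g$ is $\{\mu_k\}$;
\item $\hat g=g$ outside $U$;
\item the completion $X_g$ of $\hat g$ is obtained by adding the point $p$, it is a compact length space homeomorphic to $M$, and its Gromov-Hausdorff distance from $(M,g)$ is less than $\epsilon$;
\item $\hat m(\alpha)\ge m(\alpha)$ for all $\alpha\in\pi_1(M)$, with equality whenever some $g$-shortest loop in the free homotopy class of $\alpha$ avoids $U$.
\end{enumerate}
\end{theo}

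\Pf Choose coordinates $x$ centered at $p$, scaled so that $g\le|dx|^2$ near $p$ for all $g\in\K$. Let $\rho$ be small and $B=\{|x|<3\rho\}\subset U$. For $g\in\K$ define a metric $g_0$ on $M\setminus\{p\}$ as follows. Outside $B$ it equals $g$. On $\{2\rho\le|x|\le3\rho\}$ it is a convex combination of $g$ and $9|dx|^2$, formed with a fixed cutoff function. On $\{\rho\le|x|\le2\rho\}$ it equals $9|dx|^2$.

Identify $\{0<|x|\le\rho\}$ with $[0,\infty)\times S^{n-1}$, and continue $g_0$ smoothly there by a fixed warped metric whose slices have decreasing radii and which is an exact cusp for large $t$. The metrics $g_0$ form a compact family, and they satisfy (Thin) on the end with constant $4\rho$. Apply Theorem~\ref{main}(A) with $T=0$. This gives statements 1 and 2.

The diameters of the sets $\{t\ge T'\}$ tend to zero. So the completion adds exactly one point, and these sets give a basis of neighborhoods of it. Thus $X_g$ is the one point compactification of $M\setminus\{p\}$, which is $M$. It is a length space because it is the completion of one. The diameter of $B$ in $X_g$ is at most $C\rho$, with $C$ a universal constant.

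Consider a rectifiable curve in $X_g$ which is a noncontractible loop or has its endpoints outside $B$. Each excursion from $\{|x|=2\rho\}$ which reaches $\{|x|\le\rho\}$ and returns has length at least $6\rho$. Replace it by the straight chord, whose $g$-length is at most $4\rho$. This does not change the homotopy class in $M$. On the rest of the curve $\hat g\ge g$. Hence $\hat m\ge m$, and statement 4 follows.

The same argument gives $d_g\le d_{\hat g}$ on $M\setminus B$. Also $d_{\hat g}\le d_g+C\rho$ there, as one sees by replacing the part of a $g$-geodesic between its first and last points in $\bar B$. Since $B$ has small diameter in both metrics, statement 3 holds when $\rho$ is small. \qed

\begin{coro}\label{continuum}
Let $(M,g)$ be any closed Riemannian manifold of dimension $n\ge2$. There are compact length spaces $X_a$, $a\in[1,2]$, which are homeomorphic to $M$, are smooth Riemannian manifolds away from one point, have diameter at most $2\,\mathrm{diam}(M,g)+1$, and all have the same Laplace spectrum, while
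\[ \CS(X_a)=a\cdot\CS(M,g). \]
If $M$ is not simply connected, these covering spectra are all distinct.
\end{coro}

\Pf Choose $L$ with $\pi_1(M,L/2)=\pi_1(M)$. Only finitely many nontrivial free homotopy classes have $m\le L$. Choose a shortest closed geodesic in each. Since $n\ge2$, some open set $U$ misses all of them. Apply Theorem~\ref{singular} to $\K=\{a^2g:1\le a\le2\}$. By statement 4, Lemma~\ref{samecov} applies to $(M,a^2g)$ and $X_a$ with the constant $aL$. \qed

So the conjecture of Sormani and Wei fails on every closed manifold with nontrivial fundamental group, in every dimension $n\ge2$, if the metrics may be singular at one point. In this setting the Laplace spectrum does not restrict the topology or even the dimension.

\begin{coro}\label{universal}
There is one sequence $\{\mu_k\}$ with the following two properties. Every closed manifold of dimension at least two is homeomorphic to a compact length space of diameter at most $1$ which is smooth away from one point and has Laplace spectrum $\{\mu_k\}$. Every such manifold with a point removed, for example $\R^n$, carries a smooth complete metric with Laplace spectrum $\{\mu_k\}$.
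\end{coro}

\Pf There are countably many closed manifolds up to diffeomorphism. Give each a metric of diameter less than $1/2$, and form a cusp metric $g_0$ as in the proof of Theorem~\ref{singular}, with $\rho$ small. List each $g_0$ twice, once for (A) and once for (B), and apply Proposition~\ref{countable}. \qed

\section{The covering spectrum and negative curvature}\label{sectneg}

We turn to smooth complete manifolds, where the curvature can be kept negative.

\begin{theo}\label{negative}
Let $\G$ be a compact family of negatively curved cusp metrics on $M$, with $F$ flat, and let $T\ge0$. There is a sequence $0=\mu_0<\mu_1<\cdots\to\infty$, and for each $g\in\G$ a smooth complete metric $\hat g$ of finite volume on $M$, such that:
\begin{enumerate}
\item the Laplace spectrum of $\hat g$ is $\{\mu_k\}$;
\item $\hat g=g$ on $\{t\le T\}$;
\item the sectional curvature of $\hat g$ is negative and tends to $-\infty$;
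\item $\CS(M,\hat g)=\CS(M,g)$.
\end{enumerate}
\end{theo}

\Pf Choose $T_*\ge T$ such that all members of $\G$ are exact cusps on $\{t\ge T_*\}$. The group $\pi_1(M)$ is generated by finitely many loops. Choose $L$ larger than their lengths in all members of $\G$. Apply Theorem~\ref{main}(B) with $T_*+L$ in place of $T$. This gives statements 1, 2 and 3. The volume is finite because $\mu_0=0$.

A loop of length less than $L$, in either $g$ or $\hat g$, cannot cross $\{T_*\le t\le T_*+L\}$. So it lies in $\{t\le T_*+L\}$, where the two metrics agree, or it lies in the end. In the second case it is freely homotopic into every slice, so $m=\hat m=0$ on its class. Therefore $\min(m,L)=\min(\hat m,L)$, and Lemma~\ref{samecov} gives statement 4. \qed

\begin{coro}\label{teich}
Let $S$ be an orientable surface of positive genus with one puncture. The hyperbolic metrics in any compact subset of the Teichm\"uller space of $S$ can be changed, arbitrarily far out in the cusp, into smooth complete negatively curved metrics of finite area with one common discrete Laplace spectrum. In particular, there is an isospectral class of such surfaces with a continuum of distinct covering spectra.
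\end{coro}

\Pf The horocyclic neighborhoods of area one of the cusp are embedded and are all isometric. So near any point of Teichm\"uller space the hyperbolic structures are represented by a smooth family of metrics which agree on such a neighborhood. A compact subset is therefore represented by a compact family, and Theorem~\ref{negative} applies.

For the last claim, let the length $\ell$ of one nonseparating simple closed geodesic vary, keeping the other Fenchel-Nielsen coordinates fixed. For small $\ell$ this is the shortest closed geodesic. It is nonzero in homology, so it is not in the normal closure of the loop around the cusp. Hence the least element of the covering spectrum is $\ell/2$. Let $\ell$ range over a closed interval of small positive numbers. \qed

Thus the finiteness theorem \cite[Prop.~10.1]{SoWei} does not extend from closed manifolds to complete manifolds of finite volume with discrete Laplace spectrum. Our construction uses finite covers of the family, so it does not make $\hat g$ depend continuously on $g$. This leaves the following question about the rigidity theorem of Guillemin and Kazhdan.

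\begin{ques}
Can the metrics in Corollary~\ref{teich} be chosen to vary continuously along a path in Teichm\"uller space?
\end{ques}

\begin{thebibliography}{DDMO}

\bibitem[Ag]{Ag} S. Agmon, Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations, Princeton University Press, 1982.

\bibitem[Ar]{Ar} N. Aronszajn, {\em A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem[BPP]{BPP} R. Brooks, P. Perry, P. Petersen, {\em Compactness and finiteness theorems for isospectral manifolds}, J. reine angew. Math. 426 (1992), 67--89.

\bibitem[CdV1]{CdV1} Y. Colin de Verdi\`ere, {\em Pseudo-laplaciens II}, Ann. Inst. Fourier 33 (1983), 87--113.

\bibitem[CdV2]{CdV2} Y. Colin de Verdi\`ere, {\em Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 599--615.

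\bibitem[CrSh]{CrSh} C. Croke, V. Sharafutdinov, {\em Spectral rigidity of a compact negatively curved manifold}, Topology 37 (1998), 1265--1273.

\bibitem[DeTr]{DeTr} P. Deift, E. Trubowitz, {\em Inverse scattering on the line}, Comm. Pure Appl. Math. 32 (1979), 121--251.

\bibitem[DGS1]{DGS1} B. de Smit, R. Gornet, C. Sutton, {\em Sunada's method and the covering spectrum}, J. Differential Geom. 86 (2010), 501--537.

\bibitem[DGS2]{DGS2} B. de Smit, R. Gornet, C. Sutton, {\em Isospectral surfaces with distinct covering spectra via Cayley graphs}, Geom. Dedicata 158 (2012), 343--352.

\bibitem[DDMO]{DDMO} J. DeWitt, S. Durham, J. Marshall Reber, T. A. O'Hare, {\em A finite Livshits theorem and local length spectrum rigidity}, arXiv:2609.23762.

\bibitem[DoLi]{DoLi} H. Donnelly, P. Li, {\em Pure point spectrum and negative curvature for noncompact manifolds}, Duke Math. J. 46 (1979), 497--503.

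\bibitem[GoWi]{GoWi} C. Gordon, E. Wilson, {\em Isospectral deformations of compact solvmanifolds}, J. Differential Geom. 19 (1984), 241--256.

\bibitem[GuKa]{GuKa} V. Guillemin, D. Kazhdan, {\em Some inverse spectral results for negatively curved 2-manifolds}, Topology 19 (1980), 301--312.

\bibitem[HSS]{HSS} R. Hempel, L. Seco, B. Simon, {\em The essential spectrum of Neumann Laplacians on some bounded singular domains}, J. Funct. Anal. 102 (1991), 448--483.

\bibitem[Ka]{Ka} T. Kato, Perturbation Theory for Linear Operators, 2nd edition, Springer, 1976.

\bibitem[LWZ]{LWZ} Y. Li, Y. Wu, J. Zhou, {\em Shortest closed geodesics on three-dimensional isospectral manifolds}, arXiv:2609.28380.

\bibitem[Lo]{Lo} J. Lohkamp, {\em Discontinuity of geometric expansions}, Comment. Math. Helv. 71 (1996), 213--228.

\bibitem[McK]{McK} H. McKean, {\em Selberg's trace formula as applied to a compact Riemann surface}, Comm. Pure Appl. Math. 25 (1972), 225--246.

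\bibitem[OPS]{OPS} B. Osgood, R. Phillips, P. Sarnak, {\em Compact isospectral sets of surfaces}, J. Funct. Anal. 80 (1988), 212--234.

\bibitem[SoWei]{SoWei} C. Sormani, G. Wei, {\em The covering spectrum of a compact length space}, J. Differential Geom. 67 (2004), 35--77; arXiv:math/0311398.

\bibitem[Uh]{Uh} K. Uhlenbeck, {\em Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976), 1059--1078.

\end{thebibliography}
\end{document}
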